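\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pnt}[1]{\mathbf{#1}}

\title{Ancestor Dominance Reporting with Sorted Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a rooted tree on $n$ nodes that carry $d$-dimensional weight vectors, for a constant $d\ge2$. An \emph{ancestor dominance reporting} query lists the $k$ ancestors of a given node whose vectors dominate a given vector. He and Kazi showed that $\O(n\lg^{d-2}n)$ words suffice for query time $\O(\lg^{d-1}n+k)$, and that for $d\ge3$, $\O(n\lg^{d-2+\eps}n)$ words suffice for query time $\O(\lg^{d-1}n/(\lg\lg n)^{d-2}+k)$. We give a short proof of both bounds. For $d=2$, the data structure is one ternary tree with a sorted array at each node, and a query is a three-step recursion. The only result used without proof is the textbook structure for range minima in an array.
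\end{abstract}

\section{Introduction}\label{sec:intro}

Queries about the weights along a path of a tree are the counterparts, for hierarchical data, of range queries about points. Often a node has several weights, and the path of interest leads to the root. In a tree of software revisions, for instance, one may want the revisions leading up to a given one that reached both a target speed and a target test coverage.

Formally, each node $y$ of a rooted tree $T$ on $n\ge2$ nodes has a weight vector $\pnt w(y)=(w_1(y),\dots,w_d(y))\in[n]^d$, where $[n]=\{1,\dots,n\}$ and $d\ge2$ is a constant. We write $\pnt w\succeq\pnt q$, and say that $\pnt w$ \emph{dominates} $\pnt q$, if $w_i\ge q_i$ for all $i$. Let $\A(x)$ be the set of ancestors of $x$, including $x$. We are to preprocess $T$ for the following query:
\begin{itemize}
\item \emph{Ancestor Dominance Reporting}: given a node $x$ and a vector $\pnt q$, list $\{y\in\A(x)\mid \pnt w(y)\succeq\pnt q\}$.
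\end{itemize}
Throughout, $k$ is the size of the output. If $T$ is a path, this is dominance reporting for points in $d+1$ dimensions. The case $d=2$ therefore already contains 3D dominance reporting.

\subsection{Previous Work}

\paragraph{Path Queries in Weighted Trees.}
For scalar weights, path counting and reporting were studied by He, Munro and Zhou~\cite{HMZ}, and path minima and reporting by Chan et al.~\cite{CHMZ}. He and Kazi~\cite{HK} turned to weight vectors and proved the two bounds in the abstract. Their paper also has separate theorems on path successor, counting and reporting, which are not our subject.

The core of their proof is an $\O(n)$-word, $\O(\lg n+k)$-time structure for $d=2$. It builds a range tree on one weight, and distributes over it layers of nodes that are maximal with respect to ancestry and the other weight. Each layer is itself a tree, searched by weighted ancestor queries~\cite{FM} and succinct path maximum indices~\cite{CHMZ}. A weighted ancestor query costs $\O(\lg\lg n)$, so the range tree is given degree $\lg^\eps n$, and choosing which children to enter then takes a further reporting structure. In all, each level carries seven auxiliary structures on top of a succinct labeled tree.

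\paragraph{Orthogonal Range Queries.}
Chazelle and Edelsbrunner~\cite{CE} solved 3D dominance reporting in linear space and $\O(\lg^2n+k)$ time. On the RAM, Makris and Tsakalidis~\cite{MT} reduced the time to $\O(\lg n+k)$, and $\O(\lg\lg n+k)$ is now known in rank space~\cite{Afshani,Chan}. Using the last result on each heavy path of $T$ gives $\O(\lg n\lg\lg n+k)$ time for $d=2$, which misses the bound of He and Kazi.

The case $d=2$ can also be read as a stabbing problem: replace $y$ by the box $D_y\times(-\infty,w_1(y)]\times(-\infty,w_2(y)]$, where $D_y$ is the interval of preorder ranks of its descendants. Rahul~\cite{Rahul} reports the boxes of this shape that contain a point in $\O(\lg n+k)$ time with $\O(n\lg^*n)$ words. Chan, Nekrich, Rahul and Tsakalidis~\cite{CNRT} achieve $\O(n)$ words and $\O(\log_w n+k)$ time for word size $w$, which is faster than both~\cite{HK} and the present paper. Their proof combines a recursive grid, bit packing, the optimal 3D dominance structure of~\cite{Afshani,Chan}, and a slower stabbing structure from~\cite{Rahul} for large outputs.

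\subsection{Our Results}

We give an elementary proof that ancestor dominance reporting can be solved on the word RAM, in the worst case, with
\begin{itemize}
\item $\O(n\lg^{d-2}n)$ words and $\O(\lg^{d-1}n+k)$ query time, for $d\ge2$ (Theorem~\ref{thm:one});
\item $\O(n\lg^{d-2+\eps}n)$ words and $\O(\lg^{d-1}n/(\lg\lg n)^{d-2}+k)$ query time, for $d\ge3$ and any constant $\eps\in(0,1)$ (Theorem~\ref{thm:two}).
\end{itemize}
These are the bounds of~\cite{HK}; what is new is the proof. We exchange the roles that ancestry and one weight play there. The search tree is built on the topology of $T$, and the layers are maximal with respect to the two weights. A layer is then a sorted array, and with a suitable numbering of the nodes the ancestor test inside it is a single comparison. No succinct trees, weighted ancestors, path maxima, integer predecessor structures or geometric data structures are needed. Both tradeoffs follow from this one base case.

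The ingredients are classical. Peeling layers of maxima down a search tree, in the manner of a priority search tree~\cite{McCreight}, comes from work on 3D dominance~\cite{CE,MT,JMS} and also underlies~\cite{HK}. When $T$ is a path, our structure is essentially that known one. Our search tree is a static form of the biased trees on heavy paths of Sleator and Tarjan~\cite{ST}, built by splitting at weighted medians as in~\cite{Mehlhorn}. Staircases, range maxima and fractional cascading have been combined with heavy paths before, for the heaviest induced ancestor problem~\cite{GGN,CDGP}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Words have $\Omega(\lg n)$ bits, and $\lg$ is the binary logarithm. A node is said to dominate a node or a vector if its weight vector does. A tree is \emph{binary} if each node has at most two children. We store the preorder interval $D_y$ of every node $y$ of $T$, so that ancestry can be tested in constant time.

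For a nonempty set $X$ of nodes and $2\le j\le d$, a \emph{$j$-dimensional query on $X$} is given any node $x$ of $T$ and a vector $\pnt q$. It asks for the nodes $y\in X\cap\A(x)$ with $w_i(y)\ge q_i$ for all $i\le j$. Our problem is the case in which $j=d$ and $X$ consists of all nodes.

\paragraph{Tree Extraction.}
A subset of the nodes inherits a tree structure, as in~\cite{HMZ}. We make that tree binary by adding \emph{dummy} nodes. All weights of a dummy are $-\infty$, so it never dominates a query vector.

\begin{lemma}\label{lem:extract}
For a set $X$ of $m\ge1$ nodes of $T$, there is a binary tree $T_X$ that consists of $X$ and at most $m+1$ dummies and has the following property. Using $\O(m)$ words, any $x\in T$ can be mapped in $\O(\lg n)$ time to a node $x'\in T_X$ whose non-dummy ancestors are exactly $X\cap\A(x)$.
\end{lemma}
\begin{proof}
Create a dummy root. Attach each $y\in X$ to its lowest proper ancestor in $X$, or to the dummy root if it has none. While some node has three or more children, move two of them under a new dummy child of that node. This happens at most $m$ times and preserves ancestry within $X$.

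Let $x'$ be the lowest node of $X\cap\A(x)$, or the root if this set is empty. The intervals $D_y$, $y\in X$, cut the preorder ranks of $T$ into at most $2m+1$ ranges, on each of which $x'$ is constant. Store $x'$ for each range and use binary search.
\end{proof}

\paragraph{Range Minima.}
This is the one result that we quote.

\begin{lemma}[\cite{BF}]\label{lem:rmq}
An array of $m\ge1$ integers can be stored in $\O(m)$ words so that the position of a minimum of any subarray is found in $\O(1)$ time.
\end{lemma}

As in~\cite{Muthu}, this lets us list the $k$ entries of a subarray that are at most $x$ in $\O(1+k)$ time. Find the minimum. If it exceeds $x$, stop; otherwise report it and recurse on both sides of it.

\paragraph{Fractional Cascading.}
We need an easy case of the technique of Chazelle and Guibas~\cite{CG}, and include its proof.

\begin{lemma}\label{lem:cascade}
Let each node $v$ of a rooted tree have at most three children and a sorted list $K_v$ of keys, with $m$ nodes and keys in total. With $\O(m)$ words, the number of keys of $K_v$ smaller than a query key $q$ can be found in $\O(1+\lg m)$ time if $v$ is the root, and in $\O(1)$ time if the search for $q$ has already been made at the parent of $v$.
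\end{lemma}
\begin{proof}
Working bottom-up, form an array $L_v$ by merging $K_v$ with the even-numbered entries of $L_u$, for every child $u$ of $v$. Then $\sum|L_v|\le\sum|K_v|+\frac12\sum|L_v|$, so $\sum|L_v|\le2m$. For each prefix of $L_v$, record how many of its entries came from $K_v$ and how many from each child.

A search at $v$ computes the number $r_v$ of entries of $L_v$ smaller than $q$. At the root we use binary search. The record for the prefix of length $r_v$ gives the required count for $K_v$. It also gives $\lfloor r_u/2\rfloor$ for each child $u$, and one comparison in $L_u$ then determines $r_u$.
\end{proof}

\section{Reducing to Lower Dimensions}\label{sec:reduce}

Each weight after the second is handled by a range tree of degree $f$, in the standard way~\cite{Bentley,BM}.

\begin{lemma}\label{lem:reduce}
Let $3\le j\le d$, let $f\ge2$ be an integer, and let $h=\lceil\log_f n\rceil$, $s\ge1$ and $t\ge\lg n$. Suppose that, for every nonempty $X$, $(j-1)$-dimensional queries on $X$ can be answered in $\O(t+k)$ time with $\O(s|X|)$ words. Then, for every nonempty $X$, $j$-dimensional queries on $X$ can be answered in $\O(ht+k)$ time with $\O(fhs|X|)$ words.
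\end{lemma}
\begin{proof}
If $|X|=1$, a query tests the node directly. Otherwise sort $X$ by $w_j$ and cut it into $g\le f$ consecutive nonempty groups $X_1,\dots,X_g$ of size at most $\lceil|X|/f\rceil$. Store the largest $j$th weight of each group, build the $(j-1)$-dimensional structure on $Y_i=X_{i+1}\cup\dots\cup X_g$ for each $i<g$, and recurse on each group. The recursion has depth at most $h$. The sets at one depth are disjoint, and each of their nodes lies in fewer than $f$ sets $Y_i$, so each depth uses $\O(fs|X|)$ words.

To answer a query, find by binary search the first group $X_i$ whose largest $j$th weight is at least $q_j$; if there is none, stop. The condition $w_j\ge q_j$ fails throughout the earlier groups and holds throughout the later ones. So we make one $(j-1)$-dimensional query on $Y_i$, if $i<g$, and recurse on $X_i$. The sets queried are disjoint, and each depth costs $\O(t)$ plus a constant per reported node.
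\end{proof}

\section{Ancestor Dominance Reporting}\label{sec:main}

It remains to answer $2$-dimensional queries on a set $X$ in linear space. Up to the end of the proof of Lemma~\ref{lem:base}, we keep only the first two weights and work in the binary tree $T_X$, which has $N\le2|X|+1$ nodes.

\paragraph{Heavy Paths.}
At each internal node, call one child with the largest subtree \emph{heavy}, and call the other child, if any, \emph{light}. The edges to heavy children partition the nodes into \emph{heavy paths}, each ending at a leaf. A light child has at most half as many descendants as its parent, so a downward path enters at most $\lg N$ light children.

We identify each node with its rank in the preorder that visits \emph{the light child before the heavy child}. The \emph{block} of $u$ consists of $u$ and the subtree of its light child, if any. It is an interval that starts at $u$. A \emph{segment} is a nonempty contiguous part $P$ of a heavy path, and its \emph{span} $I(P)$ is the union of the blocks of its nodes. The blocks along a heavy path follow one another in the numbering, so $I(P)$ is an interval that starts at $\min P$.

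For a whole heavy path $H$, the span $I(H)$ is the subtree of its top node. The subtree of any $y\in H$ is the part of $I(H)$ from $y$ onwards. Hence
\begin{equation}\label{eq:anc}
\text{for $y\in H$ and $x\in I(H)$:}\qquad y\text{ is an ancestor of }x\iff y\le x.
\end{equation}

\paragraph{The Search Tree.}
We arrange segments in a tree $R$. Its root is the heavy path through the root of $T_X$, and the children of a segment $P$ are as follows.
\begin{itemize}
\item If $|P|\ge2$, let $I(P)=[a,b]$ and let $u\in P$ be the node whose block contains $\lfloor(a+b)/2\rfloor$. The children are $\{u\}$ and the parts of $P$ above and below $u$, omitting an empty part.
\item If $P=\{u\}$, the only child is the heavy path that starts at the light child of $u$. If $u$ has no light child, $P$ is a leaf.
\end{itemize}
Every heavy path occurs in $R$, and is subdivided there down to its single nodes.

\begin{lemma}\label{lem:tree}
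The tree $R$ has fewer than $2N$ segments and height at most $3\lg N+1$. Each segment has at most three children, whose spans are disjoint subsets of its own span.
\end{lemma}
\begin{proof}
The statement about children holds by construction. Each subdivision produces at least two parts, so a heavy path of $r$ nodes gives at most $2r-1$ segments.

A downward path in $R$ has three kinds of steps. A step to the part above or below $u$ at least halves the span, so there are at most $\lg N$ of these. The steps to a new heavy path enter light children on one downward path of $T_X$, so there are at most $\lg N$ of these too. Every remaining step goes to the middle part $\{u\}$, and is either the last step or followed by a step to a new heavy path.
\end{proof}

\paragraph{Staircases.}
A \emph{staircase} of a set $S$ of nodes is an inclusion-minimal subset $M\subseteq S$ such that every node of $S$ is dominated by some node of $M$. By minimality, no node of $M$ dominates another. So when $M$ is sorted by increasing $w_1$, it is also sorted by decreasing $w_2$. If $i$ nodes of $M$ have $w_1<q_1$ and $j$ nodes have $w_2<q_2$, then
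\begin{equation}\label{eq:stair}
\text{the nodes of $M$ that dominate $\pnt q$ are those in positions } i+1,\dots,|M|-j.
\end{equation}

We now distribute the nodes over $R$, top-down. Each segment $P$ receives a set $S(P)\subseteq P$, and a whole heavy path $H$ receives $S(H)=H$. The segment $P$ keeps a staircase $M(P)$ of $S(P)$. If $|P|\ge2$, it passes $S(P')=(S(P)\setminus M(P))\cap P'$ to each child $P'$. A one-node segment keeps whatever it receives. Thus \emph{every node lies in exactly one staircase}.

The data structure consists of the table of Lemma~\ref{lem:extract}, the name in $T$ of each non-dummy node, and the tree $R$ with the following information:
\begin{itemize}
\item for each segment $P$, the size $|P|$ and the endpoints of $I(P)$;
\item for each segment $P$, the array of the node numbers in $M(P)$, ordered by $w_1$ and prepared for range minima by Lemma~\ref{lem:rmq};
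\item two instances of Lemma~\ref{lem:cascade} over $R$, one on the first weights of the staircases and one on their second weights.
\end{itemize}

\begin{lemma}\label{lem:base}
For every nonempty $X$, $2$-dimensional queries on $X$ can be answered in $\O(\lg n+k)$ time with $\O(|X|)$ words.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extract}, we may assume that the query node $x$ is a node of $T_X$ and that we want its ancestors in $T_X$ that dominate $\pnt q$. We visit the root of $R$, where \emph{visiting} a segment $P$ means the following.
\begin{enumerate}
\item If $x<\min P$, return.
\item Locate the subarray $J$ of the nodes of $M(P)$ that dominate $\pnt q$, by~\eqref{eq:stair} and Lemma~\ref{lem:cascade}. Report the nodes $y\in J$ with $y\le x$, by range minima.
\item If $x\in I(P)$, or if $J\ne\emptyset$ and $|P|\ge2$, visit all children of $P$.
\end{enumerate}

\emph{Every reported node is an answer.}
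By~\eqref{eq:anc}, it suffices to show that $x\in I(H)$ whenever step~2 is run on a segment of the heavy path $H$. This holds for the heavy path at the root, whose span contains all nodes. Any other heavy path $H$ is entered from a one-node segment $\{u\}$, and step~3 allows this only if $x\in I(\{u\})=\{u\}\cup I(H)$. If $x=u$, the visit to $H$ ends at step~1. Otherwise $x\in I(H)$, as required. No node is reported twice, since it lies in only one staircase.

\emph{Every answer is reported.}
Let $y$ be an ancestor of $x$ that dominates $\pnt q$. Let $H$ be its heavy path, and let $P$ be the segment with $y\in M(P)$. We have $x\in I(H)$, so the span of every segment above $H$ in $R$ contains $x$, and $H$ is visited. Every segment $P'$ on the way from $H$ to $P$ has $y\in S(P')$. Therefore $\min P'\le y\le x$, and a visit to $P'$ passes step~1. Moreover, some node of $M(P')$ dominates $y$, hence $\pnt q$, so $J\ne\emptyset$ there. If $P'\ne P$, then also $|P'|\ge2$, and step~3 continues to the children. So step~2 is run at $P$, and it reports $y$.

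\emph{Time.}
Apart from the two binary searches at the root, a visit costs $\O(1)$ plus a constant per reported node. Consider the segments $P$ whose children are visited. By Lemma~\ref{lem:tree}, those with $x\in I(P)$ lie on one downward path of $R$, so there are $\O(\lg n)$ of them. Each of the others has $J\ne\emptyset$ and, having passed step~1, has its entire span before $x$. It therefore reports all of $J$, and there are at most $k$ such segments. A segment has at most three children, so there are $\O(\lg n+k)$ visits.

\emph{Space.}
There are fewer than $2N$ segments, and the staircases hold $N$ nodes in total. By Lemmas~\ref{lem:extract}--\ref{lem:cascade}, the structure takes $\O(N)=\O(|X|)$ words.
\end{proof}

Start from Lemma~\ref{lem:base}, with $s=1$ and $t=\lg n$, and apply Lemma~\ref{lem:reduce} for $j=3,\dots,d$. For every integer $f\ge2$, with $h=\lceil\log_f n\rceil$, this solves ancestor dominance reporting in $T$ with
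\begin{equation}\label{eq:tradeoff}
\O\bigl(n(fh)^{d-2}\bigr)\text{ words}\qquad\text{and}\qquad\O\bigl(h^{d-2}\lg n+k\bigr)\text{ query time}.
\end{equation}
The two bounds of He and Kazi are instances of~\eqref{eq:tradeoff}.

\begin{theorem}\label{thm:one}
For every constant $d\ge2$, ancestor dominance reporting in an $n$-node tree with $d$-dimensional weight vectors can be solved with $\O(n\lg^{d-2}n)$ words and query time $\O(\lg^{d-1}n+k)$.
\end{theorem}
\begin{proof}
Take $f=2$ in~\eqref{eq:tradeoff}.
\end{proof}

\begin{theorem}\label{thm:two}
For all constants $d\ge3$ and $\eps\in(0,1)$, the same problem can be solved with $\O(n\lg^{d-2+\eps}n)$ words and query time $\O(\lg^{d-1}n/(\lg\lg n)^{d-2}+k)$.
\end{theorem}
\begin{proof}
Take $f=1+\lceil(\lg n)^{\eps/(d-2)}\rceil$ in~\eqref{eq:tradeoff}. Then $f^{d-2}=\O(\lg^\eps n)$ and $h=\O(\lg n/\lg\lg n)$.
\end{proof}

\end{document}
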